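\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\rb}{\bar\rho}
\newcommand{\vb}{\bar v}
\newcommand{\ub}{\bar u}
\newcommand{\tb}{\bar\theta}
\newcommand{\pb}{\bar p}
\newcommand{\Ub}{\bar U}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\av}[1]{\langle #1\rangle}

\title[A short proof of shock stability in the half space]
{A short proof of viscous shock stability for the Navier--Stokes--Fourier system: outflow and impermeable wall problems}
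\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang, Lee and Oh proved that a weak outgoing viscous shock of the Navier--Stokes--Fourier system on the half-line is asymptotically stable, up to a shift, under outflow or impermeable wall conditions. We give a short and complete proof of their two theorems. The size of the $H^1$ perturbation is independent of the shock strength, and transonic far fields are included. The shift is driven by an average of the velocity perturbation, and the main estimate reduces to evaluating two quadratic forms at a single vector. Only the existence and monotonicity of the shock profile are quoted; its finer properties follow from one exact identity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A viscous, heat-conducting, ideal polytropic gas in $\R_+=(0,\infty)$ obeys the Navier--Stokes--Fourier (NSF) system
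\begin{equation}\label{NSF}
\begin{cases}
\rho_t+(\rho u)_x=0,\\
(\rho u)_t+(\rho u^2+p)_x=\mu u_{xx},\\
E_t+(uE+pu)_x=\kappa\theta_{xx}+\mu(uu_x)_x .
\end{cases}
\end{equation}
The unknowns are the density $\rho$, the velocity $u$ and the temperature $\theta$, and
\[
p=R\rho\theta,\qquad E=\rho\Big(c_v\theta+\frac{u^2}{2}\Big),\qquad c_v=\frac{R}{\gamma-1},
\]
with constants $R,\mu,\kappa>0$ and $\gamma>1$. We prescribe
\begin{equation}\label{IBC}
(\rho,u,\theta)|_{t=0}=(\rho_0,u_0,\theta_0),\qquad (u,\theta)|_{x=0}=(u_-,\theta_-).
\end{equation}
The data tend to $(\rho_+,u_+,\theta_+)$ as $x\to\infty$, and they are always assumed to be compatible: $(u_0,\theta_0)(0)=(u_-,\theta_-)$. The case $u_-<0$ is the \emph{outflow problem}, and the case $u_-=0$ is the \emph{impermeable wall problem}.

\medskip
\noindent$\bullet$ \textbf{Viscous shock waves.}
Let $c_+=\sqrt{\gamma R\theta_+}$ be the sound speed at infinity. Let $S_3(\rho_+,u_+,\theta_+)$ be the curve of left states $(\rho_-,u_-,\theta_-)$ that are joined to $(\rho_+,u_+,\theta_+)$ by a Lax $3$-shock. It is parametrized by the strength
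\[
\delta:=u_--u_+>0 .
\]
The shock speed satisfies $\sigma>u_++c_+$, so the shock leaves the boundary if $u_+\ge -c_+$. The associated viscous shock is the traveling wave solution $(\rb,\ub,\tb)(x-\sigma t)$ of \eqref{NSF} on $\R$ with limits $(\rho_\pm,u_\pm,\theta_\pm)$ at $\pm\infty$. We select the translate with $\rb(0)=(\rho_-+\rho_+)/2$.

\subsection{Literature review}
The first stability proofs for viscous shocks of systems \cite{Go,KM,MN} estimate the antiderivative of the perturbation. Matsumura and Mei \cite{MM} adapted this approach to barotropic flow at a wall. The method of $a$-contraction with shifts of Kang and Vasseur \cite{KV} estimates the perturbation itself, using a weighted form of the relative entropy of Dafermos and DiPerna \cite{Da,Di}. Kang, Vasseur and Wang applied it to large-time behavior on the line, for barotropic flow \cite{KVW1} and for the NSF system \cite{KVW2}. The barotropic half-line problems were treated in \cite{HKKL,KOW}.

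The two theorems below are due to Huang, Lee and Oh \cite{HLO}, and we know of no other proof of them. Later work concerns the inflow problem \cite{HKLO}, decay rates on the line \cite{CW}, and large perturbations of magnetohydrodynamic shocks at an insulated wall \cite{GS}. Kwon, Meng and Vasseur \cite{KMV} recently gave a streamlined account of the method for general systems on the line. They assume a positive definite viscosity matrix, which excludes \eqref{NSF}. The papers \cite{HLO,KVW2,KMV} are the closest to this one.

\subsection{Main results}
Solutions are understood in the class \eqref{class} below.

\begin{theorem}[Outflow problem]\label{thm:out}
Given $\rho_+,\theta_+>0$, there are $\delta_0,\e_0>0$ with the following property. Let $-c_+\le u_+<0$, let $(\rho_-,u_-,\theta_-)\in S_3(\rho_+,u_+,\theta_+)$ satisfy $u_-<0$ and $\delta<\delta_0$, and let $\beta\ge(c_+/\delta)^2$. Suppose that
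\begin{equation}\label{data}
\begin{aligned}
&\|(\rho_0,u_0,\theta_0)-(\rho_-,u_-,\theta_-)\|_{L^2(0,\beta)}
+\|(\rho_0,u_0,\theta_0)-(\rho_+,u_+,\theta_+)\|_{L^2(\beta,\infty)}\\
&\qquad+\|\partial_x(\rho_0,u_0,\theta_0)\|_{L^2(\R_+)}<\e_0 .
\end{aligned}
\end{equation}
Then \eqref{NSF}--\eqref{IBC} has a unique global solution. Moreover, there is a Lipschitz function $X\in C^1([0,\infty))$ such that, with the profile evaluated at $x-\sigma t-X(t)-\beta$,
\begin{gather}
(\rho-\rb,u-\ub,\theta-\tb)\in C([0,\infty);H^1(\R_+)),\qquad
(u-\ub,\theta-\tb)_{xx}\in L^2(0,\infty;L^2(\R_+)),\label{concl1}\\
\lim_{t\to\infty}\|(\rho-\rb,u-\ub,\theta-\tb)(t)\|_{L^\infty(\R_+)}=0,\qquad
\lim_{t\to\infty}\dot X(t)=0.\label{concl2}
\end{gather}
\end{theorem}

\begin{theorem}[Impermeable wall problem]\label{thm:wall}
Given $\rho_+,\theta_+>0$, there are $\delta_0,\e_0>0$ with the following property. Let $-\delta_0<u_+<0$, let $(\rho_-,u_-,\theta_-)$ be the point of $S_3(\rho_+,u_+,\theta_+)$ with $u_-=0$, and let $\beta\ge(c_+/\delta)^2$. Then all the conclusions of Theorem \ref{thm:out} hold for data satisfying \eqref{data}.
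\end{theorem}

\begin{remark}
These are Theorems 1.1 and 1.2 of \cite{HLO}, with an explicit lower bound for $\beta$. As there, $\e_0$ does not depend on the shock strength, while $\beta$ does.
\end{remark}

\begin{remark}
In the arXiv version of \cite{HLO}, the shock is kept away from the boundary by the bound $|\dot X|\le C\e\le\sigma/2$, where $\e$ is the size of the perturbation. In the transonic case $u_+=-c_+$, the speed $\sigma$ is of order $\delta$, so that bound ties $\e$ to $\delta$. We use the $L^2$ norm of $\dot X$ in time, which imposes no such restriction.
\end{remark}

\subsection{Main ideas for the proof}
The framework is that of \cite{KV,KVW2,HLO}: a weighted relative entropy, a shift, and a Poincar\'e inequality applied to both diffusion terms. From \cite{HLO} we also keep the sum of squares \eqref{N} and the use of the sign of $u_-$ at the boundary. The slope of our weight is a large fixed multiple of $|\ub'|$, whereas in \cite{HLO} it is $\delta^{-1/2}|\ub'|$. Such weights, and the principle that they leave only one direction to be examined, are known; see \cite{Go,HZ,GKV} and especially \cite{KMV}. The proof is shortened in four places.

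\begin{enumerate}
\item \emph{The equations.} We stay in Eulerian coordinates, but use the specific volume and the material derivative. The shift and the convection of the profile then enter through a single scalar $\omega$, which is linear in the perturbation. The entropy identity follows from the Gibbs relation in a few lines, and the differentiated mass equation has no term quadratic in the gradient of the perturbation.

\item \emph{The leading-order terms.} We take $\dot X$ proportional to the mean of $u-\ub$ with respect to $|\ub'|\,dx$. Once the coefficients are frozen, the mean of the perturbation and its fluctuation decouple exactly. Each is governed by a quadratic form on $\R^3$, and only the values of these forms on the acoustic eigenvector matter. The values are $(3\gamma-1)/2$ and $(\gamma-1)/2$. This replaces the term-by-term estimates of \cite[\S\S4.2--4.4]{HLO}.

\item \emph{The profile.} Eliminating the temperature from the profile equations gives the elementary identity \eqref{exact}. It yields both the Jacobian estimate of \cite[Appendix B]{HLO} and the derivative estimates that \cite{HLO} takes from \cite{KVW2}.

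\item \emph{The boundary.} One inequality, \eqref{bdry}, bounds every boundary term that lacks a good sign. The two problems are never distinguished, and the a priori estimate holds wherever the shock is located.
\end{enumerate}

\subsection{Organization of the paper}
Section \ref{sec:pre} treats the profile and two elementary inequalities. Section \ref{sec:main} states the a priori estimate and deduces both theorems from it. The estimate is proved in Sections \ref{sec:zero} and \ref{sec:high}. The standard local existence argument is recalled in Appendix \ref{app}.

\section{Preliminaries}\label{sec:pre}

Both theorems concern states with $-c_+\le u_+<u_-\le0$, and we assume only this. The substitution $(t,\rho,u,\theta)\mapsto(c_+t,\rho/\rho_+,u/c_+,\theta/\theta_+)$ preserves the form of \eqref{NSF}, with new constants $R,\mu,\kappa$. We may therefore suppose that
\[
\rho_+=\theta_+=c_+=1,\qquad R=\frac1\gamma,\qquad c_v=\frac1{\gamma(\gamma-1)},\qquad -1\le u_+<u_-\le 0 .
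\]
The hypothesis on $\beta$ becomes $\beta\ge\delta^{-2}$. Outside the appendix, the positive constants $c,C$ and the constants in $O(\cdot)$ depend only on $\gamma,\mu,\kappa$. We write $\int f=\int_{\R_+}f\,dx$ and $\|f\|=\|f\|_{L^2(\R_+)}$, and recall that $\|f\|_\infty^2\le2\|f\|\|f_x\|\le\|f\|_{H^1}^2$.

Put $v=1/\rho$, $U=(v,u,\theta)$ and $D_t=\partial_t+u\partial_x$. Then $p=\theta/(\gamma v)$, and \eqref{NSF} reads
\begin{equation}\label{sys}
\rho D_tv=u_x,\qquad \rho D_tu+p_x=\mu u_{xx},\qquad
c_v\rho D_t\theta+pu_x=\kappa\theta_{xx}+\mu u_x^2 .
\end{equation}

\subsection{Viscous shock waves}
Let $j=\sigma-u_+>1$ be the Mach number of the shock. The Rankine--Hugoniot relations of a polytropic gas \cite{CF} are
\[
\delta=\frac2{\gamma+1}\Big(j-\frac1j\Big),\qquad v_-=1-\frac\delta j,\qquad p_-=p_++j\delta .
\]
For small $\delta$ they give
\begin{equation}\label{RH}
1+\frac\delta2\le j\le1+C\delta,\qquad \frac\delta2\le\sigma\le2,\qquad |U_--U_+|\le C\delta .
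\end{equation}
The profile $\Ub=(\vb,\ub,\tb)(\xi)$ satisfies $\Ub(\pm\infty)=U_\pm$ and
\begin{equation}\label{prof}
\sigma-\ub=j\vb,\qquad -j\ub'+\pb'=\mu\ub'',\qquad
-jc_v\tb'+\pb\ub'=\kappa\tb''+\mu(\ub')^2 .
\end{equation}
We use the classical result of Gilbarg \cite{Gi}: \emph{a smooth profile exists, it is unique up to translation, and it satisfies $\ub'<0$ and $\tb'<0$.} In particular, $\Ub=U_++O(\delta)$. Set
\[
m=-\ub'=j\vb'>0,\qquad q=(u_--\ub)(\ub-u_+)>0,\qquad r=(-1,1,\gamma-1).
\]
For $w=(\phi,\psi,\vt)\in\R^3$ let $B(w)=\mu\psi^2+\kappa\vt^2$.

\begin{lemma}\label{lem:prof}
If $\delta$ is small, then on $\R$
\begin{gather}
\Ub'=-m\,(r+O(\delta)),\qquad \Ub''=O(\delta m),\qquad m\le C\delta^2,\label{p1}\\
q=\Big(\frac{2B(r)}{\gamma+1}+O(\delta)\Big)m .\label{p2}
\end{gather}
Moreover,
\begin{equation}\label{p3}
\ub(0)-u_+\ge\frac\delta2,\qquad |\Ub(\xi)-U_\pm|\le C\delta e^{-c\delta|\xi|}\quad\text{for }\pm\xi\ge0 .
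\end{equation}
\end{lemma}

\begin{proof}
Integrate the second equation of \eqref{prof}, insert the result in the third, and integrate again:
\[
\mu\ub'=\pb-p_+-j(\ub-u_+),\qquad
\kappa\tb'=-jc_v(\tb-1)+p_+(\ub-u_+)+\frac j2(\ub-u_+)^2 .
\]
Multiply these by $\sigma-\ub$ and $\gamma-1$ respectively, and add. Since $(\sigma-\ub)\pb=(\gamma-1)jc_v\tb$, the temperature cancels on the right. What remains is a quadratic polynomial in $\ub$ with leading coefficient $(\gamma+1)j/2$. It vanishes at $u_\pm$, because $U_\pm$ are rest points. Hence
\begin{equation}\label{exact}
\mu(\sigma-\ub)\ub'+(\gamma-1)\kappa\tb'=-\frac{\gamma+1}2\,jq .
\end{equation}
Both terms on the left are negative, so $|\Ub'|\le Cq\le C\delta^2$. Also $|q'|\le\delta m\le C\delta q$.

Let $g=\tb'-(\gamma-1)\ub'$. Freezing the coefficients of \eqref{prof} at $U_+$ and $j=1$, we find
\begin{equation}\label{second}
\mu\ub''=\frac g\gamma+O(\delta q),\qquad \kappa\tb''=-c_vg+O(\delta q).
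\end{equation}
The function $g/q$ is bounded on $\R$, and by \eqref{second} it satisfies
\[
(g/q)'=-\lambda\, g/q+O(\delta),\qquad \lambda=\frac{c_v}\kappa+\frac{\gamma-1}{\gamma\mu}>0 .
\]
Integrating from $-\infty$ gives $g=O(\delta q)$. Now \eqref{exact} gives \eqref{p2}, so $q$ and $m$ are comparable. The bound on $g$ and \eqref{second} then give \eqref{p1}.

The choice of $\rb(0)$ means that $\ub(0)-u_+=\delta\rho_-/(\rho_-+\rho_+)\in[\delta/2,2\delta/3]$. Thus $-\ub'\ge cq\ge c\delta|\ub-u_\pm|$ for $\pm\xi\ge0$. This proves \eqref{p3} for $\ub$. The other components follow from $|\Ub'|\le Cm$.
\end{proof}

\subsection{Two elementary inequalities}
The first is the Poincar\'e-type inequality of \cite{KV}; see also \cite{HKKL}.

\begin{lemma}\label{lem:poin}
Let $f\in L^2(y_0,y_1)$ be locally absolutely continuous, with mean value $f_*$. Then
\[
\int_{y_0}^{y_1}|f-f_*|^2\,dy\le\frac12\int_{y_0}^{y_1}(y-y_0)(y_1-y)|f'|^2\,dy .
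\]
\end{lemma}

\begin{proof}
By scaling, take the interval to be $(0,1)$. The left side equals
\[
\iint_{s<t}|f(t)-f(s)|^2\,ds\,dt\le\iint_{s<t}(t-s)\int_s^t|f'(y)|^2\,dy\,ds\,dt,
\]
and $\int_0^y\int_y^1(t-s)\,dt\,ds=y(1-y)/2$.
\end{proof}

The second is a special case of Finsler's lemma \cite{Fi}.

\begin{lemma}\label{lem:fin}
Let $F,N$ be quadratic forms on $\R^3$. Suppose that $N\ge0$, that $N$ vanishes only on $\R r$, and that $F(r)>0$. Then $F+KN$ is positive definite for all large $K$.
\end{lemma}

\begin{proof}
The compact set $\{|w|=1,\ F(w)\le0\}$ does not meet $\R r$, so $N$ has a positive lower bound on it.
\end{proof}

\section{A priori estimates and proof of the main theorems}\label{sec:main}

\subsection{Local existence of solutions}
A solution on $[0,T]$ is required to satisfy
\begin{equation}\label{class}
U-U_+\in C([0,T];H^1),\qquad (u_{xx},\theta_{xx})\in L^2(0,T;L^2),\qquad \inf v>0,\quad\inf\theta>0 .
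\end{equation}

\begin{proposition}\label{prop:loc}
If $\|U_0-U_+\|_{H^1}\le A$ and $v_0,\theta_0\ge1/A$, then \eqref{NSF}--\eqref{IBC} has a solution on an interval $[0,T_0]$ with $T_0=T_0(A)>0$. Solutions are unique in the class \eqref{class}.
\end{proposition}

The proof is in Appendix \ref{app}.

\subsection{Construction of the shift}
From now on $\Ub$, $m$ and $q$ are evaluated at $\xi=x-\sigma t-X(t)-\beta$. We write
\[
w=(\phi,\psi,\vt)=U-\Ub,\qquad \av f=\frac{\int mf}{\int m},
\]
and define the shift by
\begin{equation}\label{shift}
\dot X=\gamma\av\psi,\qquad X(0)=0 .
\end{equation}
As a function of $(t,X)\in[0,T]\times\R$, the right side is continuous, bounded, and locally Lipschitz in $X$. So $X$ exists and is $C^1$ for as long as the solution exists. The dissipation is measured by
\[
\bG=\int m|w|^2,\qquad \bD_1=\|(\psi_x,\vt_x)\|^2,\qquad \bD_2=\|(\psi_{xx},\vt_{xx})\|^2,\qquad
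\cD=\bG+\|w_x\|^2+\bD_2 .
\]
By \eqref{shift} and the Cauchy--Schwarz inequality,
\begin{equation}\label{Xdot}
|\dot X|\le\gamma\|\psi\|_\infty,\qquad \dot X^2\int m\le\gamma^2\bG .
\end{equation}

\subsection{A priori estimates}
The only source term is the mismatch at the boundary,
\[
b(t)=u_--\ub|_{x=0}\in(0,\delta).
\]

\begin{proposition}\label{prop:apriori}
There are $\e,\delta_1>0$, depending only on $\gamma,\mu,\kappa$, with the following property. Let $\delta<\delta_1$ and $\beta\in\R$, and let $U$ be a solution on $[0,T]$ with $\sup_t\|w(t)\|_{H^1}\le\e$. Then $\frac12\le v,\theta\le2$, and for $0\le\tau\le t\le T$,
\begin{align}
\|w(t)\|_{H^1}^2+\int_0^t\cD\,dt'&\le C\|w(0)\|_{H^1}^2+C\int_0^tb\,dt',\label{A1}\\
\|w_x(t)\|^2&\le C\|w_x(\tau)\|^2+C\int_\tau^t(\cD+b)\,dt'.\label{A2}
\end{align}
\end{proposition}

\subsection{Proof of Theorems \ref{thm:out} and \ref{thm:wall}}
Fix $\e$ as in Proposition \ref{prop:apriori}, and let $\alpha=\e_0^2+\delta_0$ be small. By Lemma \ref{lem:prof}, the profile is within $C\sqrt\delta$ of the step function in $L^2$, and $\|\Ub'\|^2\le C\delta^3$. So \eqref{data} gives $\|w(0)\|_{H^1}^2\le C\alpha$. Let $T^*>0$ be the supremum of the times up to which the solution exists and satisfies
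\begin{equation}\label{boot}
\|w(t)\|_{H^1}\le\e,\qquad |X(t)|\le\tfrac12(\sigma t+\beta).
\end{equation}
For $t<T^*$, the boundary lies at $\xi\le-\frac12(\sigma t+\beta)$. Since $\sigma\ge\delta/2$ and $\beta\ge\delta^{-2}$, \eqref{p3} yields
\[
\int m=\ub|_{x=0}-u_+\ge\frac\delta2,\qquad
\int_0^{T^*}b\,dt\le\frac C\sigma e^{-c\delta\beta}\le\frac C\delta e^{-c/\delta}\le C\delta .
\]
Hence \eqref{A1} gives
\begin{equation}\label{glob}
\|w(t)\|_{H^1}^2+\int_0^t(\cD+b)\,dt'\le C\alpha .
\end{equation}
By \eqref{Xdot} we have $\delta\dot X^2\le C\cD$, and therefore
\[
|X(t)|\le C\sqrt{\alpha t/\delta}\le C\sqrt\alpha\,(\delta t+\delta^{-2})\le C\sqrt\alpha\,(\sigma t+\beta).
\]
For small $\alpha$, both bounds in \eqref{boot} thus hold with their right sides halved. If $T^*$ were finite, $U-U_+$ would be bounded in $H^1$ on $[0,T^*)$. Proposition \ref{prop:loc} and continuity would then extend the solution and \eqref{boot} beyond $T^*$. So $T^*=\infty$. Since $\rho-\rb=-\rho\rb\phi$, \eqref{class} and \eqref{glob} give \eqref{concl1}.

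Averaging \eqref{A2} over $\tau\in(t-1,t)$ and using \eqref{glob}, we get
\[
\|w_x(t)\|^2\le C\int_{t-1}^t(\cD+b)\,dt'\longrightarrow0\qquad(t\to\infty).
\]
Thus $\|w\|_\infty^2\le2\|w\|\|w_x\|\to0$. By \eqref{Xdot}, $\dot X$ is bounded and tends to zero. This proves \eqref{concl2}. \qed

\section{Zeroth order estimates}\label{sec:zero}

In this section and the next, $\delta$ and $\e$ are small and $\|w\|_{H^1}\le\e$. Then $|w|+|\dot X|\le C\e$ and $v,\theta=1+O(\delta+\e)$. Differential inequalities in $t$ are meant in integrated form.

\subsection{Perturbation equations and boundary terms}
Put
\[
\pi=p-\pb,\qquad \omega=\dot X-\psi-j\phi .
\]
Since $\sigma-\ub=j\vb$, we have $D_t\xi=u-\sigma-\dot X=-(jv+\omega)$. So every function $f$ of $\xi$ satisfies
\begin{equation}\label{Dbar}
\rho D_tf=-(j+\rho\omega)f' .
\end{equation}
Subtracting \eqref{prof} from \eqref{sys} now gives
\begin{equation}\label{pert}
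\begin{aligned}
\rho D_t\phi&=\psi_x+\rho\omega\vb',\\
\rho D_t\psi&=\mu\psi_{xx}-\pi_x+\rho\omega\ub',\\
c_v\rho D_t\vt&=\kappa\vt_{xx}-p\psi_x+m\pi+\mu\psi_x(\psi_x-2m)+c_v\rho\omega\tb' .
\end{aligned}
\end{equation}
Conservation of mass gives the transport formula
\begin{equation}\label{transport}
\frac d{dt}\int\rho f=\int\rho D_tf+u_-(\rho f)|_{x=0}.
\end{equation}
Its last term is nonpositive when $f\ge0$.

At $x=0$ we have $\psi=b$ and $|\vt|=|\theta_--\tb|\le Cb$. There we also have $|\psi_t|+|\vt_t|\le Cm\le Cq\le Cb$ and $\psi_x^2+\vt_x^2\le\cD$. Since $b<\delta$, it follows that
\begin{equation}\label{bdry}
\big(|\psi|+|\vt|+|\psi_t|+|\vt_t|\big)\big(1+|\psi_x|+|\vt_x|\big)\Big|_{x=0}\le C\cP,
\qquad \cP:=b+\delta\cD .
\end{equation}

\subsection{Relative entropy method}
The specific entropy $s=c_v\ln\theta+\gamma^{-1}\ln v$ satisfies the Gibbs relation $\theta\,ds=c_v\,d\theta+p\,dv$. With $\zeta=s-\bar s$ and $\Phi(y)=y-1-\ln y$, the relative entropy per unit mass, multiplied by $\tb$, is
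\[
\eta=\frac{\psi^2}2+c_v\vt+\pb\phi-\tb\zeta
=\frac{\psi^2}2+\frac{\tb}{\gamma}\,\Phi\Big(\frac v{\vb}\Big)+c_v\tb\,\Phi\Big(\frac\theta{\tb}\Big).
\]
It is comparable to $|w|^2$. We introduce one linear and two quadratic forms, all with constant coefficients:
\begin{align}
L(w)&=\frac{\vt-\phi}\gamma,\qquad Q(w)=\frac{\gamma L^2+\phi^2}2+(\phi+\psi)(\psi+L),\notag\\
N(w)&=\frac12\Big(\frac{\phi^2}\gamma+\psi^2+c_v\vt^2\Big)-L\psi
=\frac{(\phi+\psi)^2}{2\gamma}+\frac{c_v}2\big(\vt-(\gamma-1)\psi\big)^2 .\label{N}
\end{align}
Then $L(r)=1$ and $Q(r)=(\gamma+1)/2$, and $N\ge0$ vanishes exactly on $\R r$. By Taylor's formula,
\begin{equation}\label{taylor}
\pi=L(w)+O\big((\delta+\e)|w|\big),\qquad
(j+\rho\omega)\eta-\pi\psi=N(w)+O\big((\delta+\e)|w|^2\big).
\end{equation}

\begin{lemma}\label{lem:ent}
We have
\begin{align*}
\rho D_t\eta={}&-(\pi\psi)_x+\mu\psi\psi_{xx}+\frac{\kappa}{\theta}\vt\vt_{xx}+mQ(w)-m\dot X\big(\psi+L(w)\big)\\
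&+O\big((\delta+\e)(m|w|^2+m\dot X^2+\psi_x^2)\big).
\end{align*}
\end{lemma}

\begin{proof}
The Gibbs relation for $U$ and for $\Ub$ gives
\[
D_t\eta=\psi D_t\psi-\pi D_tv+\vt D_ts+\phi D_t\pb-\zeta D_t\tb .
\]
By \eqref{sys} and \eqref{prof}, $\rho\theta D_ts=\kappa\theta_{xx}+\mu u_x^2$ and $-j\tb\bar s'=\kappa\tb''+\mu m^2$. In particular $\bar s'=O(\delta m)$ by \eqref{p1}. Using \eqref{Dbar} and \eqref{pert}, we obtain the exact identity
\begin{equation}\label{ent}
\begin{aligned}
\rho D_t\eta={}&-(\pi\psi)_x+\mu\psi\psi_{xx}+\frac\kappa\theta\vt\vt_{xx}
+\frac\mu\theta\vt\psi_x(\psi_x-2m)\\
&+\rho\omega\,(\psi\ub'-\phi\pb'+\zeta\tb')+J,
\end{aligned}
\end{equation}
where $J=m\pi-j(\phi\pb'-\zeta\tb')-j\bar s'\,\tb\vt/\theta$.

The fourth term on the right belongs to the error, because $|\vt|\le\e$ and $\sqrt m\le C\delta$. For the fifth, \eqref{p1} gives $\pb'=-m+O(\delta m)$ and $\tb'=-(\gamma-1)m+O(\delta m)$. The linear part of $\zeta$ at $U_+$ is $c_v\vt+\phi/\gamma$, so that of $(\gamma-1)\zeta-\phi$ is $L$. Up to the error, the fifth term is therefore
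\[
-m(\dot X-\phi-\psi)(\psi+L).
\]
In $J$, substitute $\pb'=\pb(\bar s'/c_v-\gamma\vb'/\vb)$, $c_v\tb'=\tb\bar s'-\pb\vb'$ and $j\vb'=m$:
\[
J=m\Big[\pi+\frac{\gamma\pb\phi}{\vb}-\frac{\pb\zeta}{c_v}\Big]
+j\bar s'\Big[\frac{\tb\zeta-\pb\phi}{c_v}-\frac{\tb\vt}\theta\Big].
\]
The second bracket is $O(|w|^2)$, because $\tb\zeta-\pb\phi=c_v\vt+\psi^2/2-\eta$. Since $\zeta/c_v=\ln(p/\pb)+\gamma\ln(v/\vb)$, the first bracket equals
\[
\pb\,\Phi(p/\pb)+\gamma\pb\,\Phi(v/\vb)=\tfrac12(\gamma L^2+\phi^2)+O\big((\delta+\e)|w|^2\big).
\]
Inserting these expressions in \eqref{ent} proves the lemma.
\end{proof}

\subsection{Estimates of leading-order terms}

\begin{lemma}\label{lem:coer}
There is $K>0$, depending only on $\gamma,\mu,\kappa$, such that for small $\delta$
\[
\mathcal I:=\int B(w_x)+\int m\,(KN-Q)(w)+\dot X\int m\big(\psi+L(w)\big)\ge c\,(\bG+\bD_1).
\]
\end{lemma}

\begin{proof}
Write $w=\av w+\tilde w$. Every quadratic form $F$ on $\R^3$ satisfies
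\begin{equation}\label{split}
\int mF(w)=\int mF(\tilde w)+\int mF(\av w).
\end{equation}
Apply Lemma \ref{lem:poin} to $\psi$ and $\vt$ as functions of $y=\ub$. This variable ranges over a subinterval of $(u_+,u_-)$, so the weight in that lemma is at most $q$. Since $|dy|=m\,dx$, \eqref{p2} gives
\[
\int mB(\tilde w)\le\frac12\int\frac qm\,B(w_x)\le\Big(\frac{B(r)}{\gamma+1}+C\delta\Big)\int B(w_x).
\]
For small $\delta$ it follows that $\int B(w_x)\ge c\bD_1+\frac{\gamma}{B(r)}\int mB(\tilde w)$. By \eqref{shift} and \eqref{split},
\[
\mathcal I\ge c\bD_1+\int m\,(F_1+KN)(\tilde w)+\int m\,(F_2+KN)(\av w),
\]
where
\[
F_1=\frac{\gamma}{B(r)}B-Q,\qquad F_2=\gamma\psi(\psi+L)-Q .
\]
Now
\[
F_1(r)=\gamma-\frac{\gamma+1}2>0,\qquad F_2(r)=2\gamma-\frac{\gamma+1}2>0 .
\]
By Lemma \ref{lem:fin}, both forms $F_i+KN$ are positive definite for some $K>0$. We conclude by applying \eqref{split} to $F(w)=|w|^2$.
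\end{proof}

\subsection{The weighted estimate}
Fix this $K$, and define
\[
a=1+K(u_--\ub),\qquad \cE_0=\int a\rho\eta .
\]
Then $1\le a\le1+K\delta$ and $a_x=Km$, and $\cE_0$ is comparable to $\|w\|^2$.

\begin{lemma}\label{lem:zero}
We have $\frac d{dt}\cE_0+c\,(\bG+\bD_1)\le C\cP$.
\end{lemma}

\begin{proof}
By \eqref{transport} and \eqref{Dbar},
\[
\frac d{dt}\cE_0\le\int a\rho D_t\eta-K\int m(j+\rho\omega)\eta .
\]
Insert Lemma \ref{lem:ent}. After integration by parts, its first three terms contribute
\begin{align*}
&K\int m\pi\psi-\int a\Big(\mu\psi_x^2+\frac\kappa\theta\vt_x^2\Big)
-\int\Big(\mu Km\psi\psi_x+\kappa\Big(\frac a\theta\Big)_x\vt\vt_x\Big)\\
&\qquad+a\Big(\pi\psi-\mu\psi\psi_x-\frac\kappa\theta\vt\vt_x\Big)\Big|_{x=0}.
\end{align*}
The boundary term is $O(\cP)$ by \eqref{bdry}. The third integral is $O((\delta+\e)(\bG+\bD_1))$, because $|(a/\theta)_x|\le C(m+|\vt_x|)$ and $\sqrt m\le C\delta$. In all other terms, replace $a$ and $\theta$ by $1$, and use \eqref{taylor} and \eqref{Xdot}. The result is
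\[
\frac d{dt}\cE_0\le-\mathcal I+C(\delta+\e)(\bG+\bD_1)+C\cP .
\]
Lemma \ref{lem:coer} finishes the proof when $\delta+\e$ is small.
\end{proof}

\section{Higher order estimates}\label{sec:high}

Let $\cR$ stand for any function with $|\cR|\le Cm(|w|+|w_x|+|\dot X|)$. By \eqref{Xdot} and $m\le C\delta^2$,
\begin{equation}\label{R}
\|\cR\|^2+\int(|w|+|w_x|)|\cR|\le C\bG+C\delta^2\|w_x\|^2 .
\end{equation}

\subsection{$H^1$-estimate for the specific volume}
Following the classical idea of Kanel' \cite{Ka}, we cancel $\psi_{xx}$ between the first two equations. Set
\[
z=\mu\phi_x-\psi,\qquad \cE_1=\int\rho\,(z^2-\psi^2).
\]

\begin{lemma}\label{lem:v}
We have
\[
\frac d{dt}\cE_1+c\|\phi_x\|^2\le C(\bG+\bD_1+\cP),\qquad \frac d{dt}\int\rho\phi_x^2\le C\cD .
\]
\end{lemma}

\begin{proof}
Differentiating $D_t\phi=v\psi_x+\omega\vb'$ gives
\[
D_t\phi_x=v\psi_{xx}+v_x\psi_x-u_x\phi_x+(\omega\vb')_x .
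\]
Here $v_x\psi_x-u_x\phi_x=\vb'\psi_x-\ub'\phi_x$. So by \eqref{p1} and \eqref{pert},
\begin{equation}\label{z}
\rho D_t\phi_x=\psi_{xx}+\cR,\qquad \rho D_tz=\pi_x+\cR,\qquad
\pi_x=-\frac pv\phi_x+\frac p\theta\vt_x+\cR .
\end{equation}
For $f=\phi_x$ and $f=z$ we use \eqref{transport} in the form $\frac d{dt}\int\rho f^2\le2\int f\rho D_tf$. This form requires only $f\in C_tL^2$ and $D_tf\in L^2_tL^2$, and no trace of $f$. Indeed, $u\in L^2_tW^{1,\infty}$, so one can integrate along particle paths. The flow preserves $\rho\,dx$, and no path enters through $x=0$.

The choice $f=\phi_x$ gives the second assertion. For the first, take $f=z$ and subtract \eqref{transport} applied to $\psi^2$. Since $z+\psi=\mu\phi_x$,
\[
\frac d{dt}\cE_1\le2\mu\int\phi_x\pi_x+2\mu\|\psi_x\|^2+C\int(|\phi_x|+|\psi|)|\cR|
+\big(2\mu\psi\psi_x-u_-\rho\psi^2\big)\big|_{x=0}.
\]
Now insert the formula for $\pi_x$ from \eqref{z}, and use Young's inequality, \eqref{R} and \eqref{bdry}.
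\end{proof}

\subsection{$H^1$-estimate for the velocity and the temperature}

\begin{lemma}\label{lem:par}
We have $\frac d{dt}\bD_1+c\bD_2\le C(\bG+\|w_x\|^2+\cP)$.
\end{lemma}

\begin{proof}
By \eqref{pert},
\[
|\psi_t-\mu v\psi_{xx}|+\Big|\vt_t-\frac\kappa{c_v}v\vt_{xx}\Big|\le C(|w_x|+\psi_x^2)+|\cR| .
\]
The boundary values of $\psi$ and $\vt$ are $C^1$ in time, so
\[
\frac12\frac d{dt}\bD_1=-\int(\psi_t\psi_{xx}+\vt_t\vt_{xx})-(\psi_t\psi_x+\vt_t\vt_x)\big|_{x=0}.
\]
By Young's inequality, \eqref{R} and \eqref{bdry}, the right side is at most
\[
-c\bD_2+C\big(\bG+\|w_x\|^2+\|\psi_x^2\|^2+\cP\big).
\]
Finally, $\|\psi_x^2\|^2\le\|\psi_x\|^2\|\psi_x\|_\infty^2\le\e^2(\bD_1+\bD_2)$, and $\e$ is small.
\end{proof}

\subsection{Proof of Proposition \ref{prop:apriori}}
Let $\cE=\cE_0+\nu\cE_1+\nu^2\bD_1$ with $0<\nu<1$. Lemmas \ref{lem:zero}, \ref{lem:v} and \ref{lem:par} give
\[
\frac d{dt}\cE+(c-C\nu)(\bG+\bD_1)+\nu(c-C\nu)\|\phi_x\|^2+c\nu^2\bD_2\le C\cP .
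\]
Fix $\nu$ small, depending only on $\gamma,\mu,\kappa$. Then $\cE$ is comparable to $\|w\|^2+\|z\|^2+\bD_1$, and hence to $\|w\|_{H^1}^2$. Moreover,
\[
\frac d{dt}\cE+c\cD\le Cb+C\delta\cD .
\]
For small $\delta$ the last term is absorbed, and integration gives \eqref{A1}. Lemmas \ref{lem:v} and \ref{lem:par} also give $\frac d{dt}\big(\int\rho\phi_x^2+\bD_1\big)\le C(\cD+b)$, which implies \eqref{A2}. \qed

\appendix
\section{Local existence}\label{app}

We prove Proposition \ref{prop:loc} by the usual iteration. Here constants may depend on $A$, and $C_M$ may also depend on $M$. Write $Y=(u,\theta)$. For $T\le1$, let $\mathcal K$ be the set of $Y$ with $Y|_{x=0}=(u_-,\theta_-)$ and
\[
\|Y-Y_+\|_{L^\infty(0,T;H^1)}+\|Y_{xx}\|_{L^2(0,T;L^2)}\le M .
\]
It is complete for the distance given by $[Z]=\|Z\|_{L^\infty L^2}+\|Z_x\|_{L^2L^2}$.

\medskip
\noindent$\bullet$ \textbf{The map.}
Let $Y\in\mathcal K$. Then $\int_0^T\|u_x\|_{H^1}\,dt\le C_M\sqrt T$, and backward particle paths stay in $\R_+$ because $u_-\le0$. Solve $D_tv=vu_x$, $v(0)=v_0$, along these paths. Then $D_tv_x=vu_{xx}$. If $T$ is small in terms of $M$, we obtain $v\ge1/(2A)$ and $\|v-1\|_{C([0,T];H^1)}\le C$.

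Put $\Lambda=\operatorname{diag}(\mu,\kappa/c_v)$ and $p=\theta/(\gamma v)$. Let $\hat Y$ take the prescribed initial and boundary values and solve
\[
\hat Y_t-v\Lambda\hat Y_{xx}=f:=-uY_x-v\Big(p_x,\ \frac{pu_x-\mu u_x^2}{c_v}\Big).
\]
Multiplying by $\hat Y_{xx}$, and then using the equation to bound $\hat Y_t$, gives
\[
\|\hat Y-Y_+\|_{C([0,T];H^1)}+\|(\hat Y_t,\hat Y_{xx})\|_{L^2L^2}\le C\big(\|Y_0-Y_+\|_{H^1}+\|f\|_{L^2L^2}\big).
\]
This estimate also yields the existence of $\hat Y$, by the method of continuity from the heat equation. Since $\|u_x^2\|^2\le2\|u_x\|^3\|u_{xx}\|$, we have $\|f\|_{L^2L^2}\le C_MT^{1/4}$. So $\hat Y\in\mathcal K$ if $M$ is large and then $T$ is small.

\medskip
\noindent$\bullet$ \textbf{Contraction.}
Let $\Delta$ denote the difference of the quantities built from $Y_1,Y_2\in\mathcal K$. From
\[
(\partial_t+u_1\partial_x)\Delta v=u_{1x}\Delta v+v_2\Delta u_x-v_{2x}\Delta u
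\]
we get $\|\Delta v\|_{L^\infty L^2}\le C_M[\Delta Y]$. The function $Z=\Delta\hat Y$ has zero initial and boundary values, and
\[
Z_t-\Lambda(v_1Z_x)_x=-v_{1x}\Lambda Z_x+\Delta v\,\Lambda\hat Y_{2xx}+\Delta f .
\]
Since $vp_x=\theta_x/\gamma-pv_x$, the derivative $\Delta v_x$ occurs only in the term $p_1\Delta v_x$. Multiply by $Z$ and integrate that term by parts. H\"older's inequality gives
\[
\frac d{dt}\|Z\|^2+c\|Z_x\|^2\le C_M\|\Delta v\|\|Z_x\|+C_M\,h\,\big(\|Z\|+\|Z\|_\infty\big),
\]
where
\[
h=\|Z_x\|+\|\Delta Y\|_{H^1}+\big(1+\|\hat Y_{2xx}\|+\|u_{2x}^2\|\big)\|\Delta v\| .
\]
In $L^2(0,T)$, the norm of $h$ is at most $C_M([Z]+[\Delta Y])$, and that of $\|Z\|+\|Z\|_\infty$ is at most $CT^{1/4}[Z]$. Hence $[Z]\le C_MT^{1/4}([Z]+[\Delta Y])$, and $Y\mapsto\hat Y$ is a contraction for small $T$.

The fixed point solves \eqref{sys}. Its temperature is at least $1/(2A)$ for small $T$, because
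\[
\|\theta-\theta_0\|_\infty^2\le2\|\theta-\theta_0\|\,\|\theta_x-\theta_{0x}\|\le C_M\sqrt T .
\]
Any two solutions in the class \eqref{class} belong to $\mathcal K$ for some $M$. The contraction estimate, applied on successive short intervals, shows that they coincide. \qed

\end{document}
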